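\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gaps in Multiplicatively Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B75, 11B05, 11N25, 11N37, 05D15}
\keywords{multiplicative Sidon set, multiplicative independence, prime gaps,
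divisor problem, Rado's theorem}

\begin{abstract}
For every $\eps>0$ we construct an infinite multiplicatively independent set
of integers whose gaps up to $x$ are $O(x^{2/7+\eps})$. For some $\delta>0$,
the set differs from the primes in only $O(x^{1-\delta})$ elements up to $x$,
and its gaps longer than $x^\eps$ have total length $O(x^{1-\delta})$. The best
previous exponents were $0.469\ldots$ for independent sets and $10/33$ for
multiplicative Sidon sets, the case asked about by S\'ark\"ozy. The main step
is to show that, for every $R$, the integers in any $R$ disjoint intervals of
length $x^{2/7+\eps}$ in $(x,2x]$ have more than $R$ distinct prime factors
between them, once $x$ is large.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\N$ is \emph{multiplicatively independent} if no integer is a
product of elements of $A$ in two different ways, where factors may be repeated
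and their order is ignored. Requiring this only for products of two factors
gives the notion of a \emph{multiplicative Sidon set}. The primes are the model
for both. An independent subset of $\{1,\dots,n\}$ has at most $\pi(n)$
elements by linear algebra, and Erd\H{o}s~\cite{Erdos1938,Erdos1968} showed
that the largest Sidon subset has only $\Theta(n^{3/4}(\log n)^{-3/2})$ more.

The gaps between primes up to $n$ are expected to be $O(n^\eps)$. However, the
known exponents are $0.525$, by Baker, Harman and Pintz~\cite{BHP}, and $0.52$,
by Li~\cite{Li}, and the Riemann Hypothesis only yields $1/2+\eps$. This makes
it natural to look for other sets which keep some of the unique factorization
of the primes and provably have small gaps.

\begin{problem}[S\'ark\"ozy~{\cite[Problem~34]{Sarkozy}}]
Let $g(n)$ be the infimum of those $L$ for which some multiplicative Sidon
subset of $\{1,\dots,n\}$ meets every closed interval of length $L$ in $[1,n]$.
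How small is $g(n)$? In particular, is $g(n)\le\sqrt n$?
\end{problem}

Van Doorn, Monticone and Tang~\cite{DMT} answered the second question
affirmatively and proved $g(n)\ll_\eps n^{\rho+\eps}$ with
$\rho=(13-\sqrt{69})/10\approx0.469$. In the latter construction each element
has a prime factor dividing no other element, so the set is in fact
independent. Van Doorn and Tang~\cite{DT} then lowered the exponent for Sidon
sets to $10/33\approx0.303$, and to $1/4$ under the Lindel\"of Hypothesis. They
take primes wherever possible, bound the number of remaining intervals by work
of Gafni and Tao~\cite{GT}, and fill these by the Lov\'asz local lemma. That
last step excludes the relation $ab=cd$ but not longer ones, and for
independent sets we know of no earlier exponent below $\rho$.

We show that full unique factorization is compatible with an exponent smaller
than $10/33$, and that a small modification of the primes achieves it.

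\begin{theorem}\label{thm:main}
For every $\eps>0$ there exist $\delta>0$ and an infinite multiplicatively
independent set $A=\{a_1<a_2<\cdots\}\subseteq\N$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $k$ one has $a_{k+1}-a_k\ll_\eps a_k^{2/7+\eps}$.
\item The gaps with $a_k\le x$ and $a_{k+1}-a_k>a_k^\eps$ have total length
$O_\eps(x^{1-\delta})$.
\item The symmetric difference of $A$ and the set of primes has
$O_\eps(x^{1-\delta})$ elements up to $x$.
\end{enumerate}
\end{theorem}

Intersecting $A$ with $\{1,\dots,n\}$ gives a new bound in S\'ark\"ozy's
problem.

\begin{corollary}\label{cor:g}
For every $\eps>0$ one has $g(n)\ll_\eps n^{2/7+\eps}$. The same bound holds,
uniformly in $h$, if all products of $h$ elements are required to be distinct.
\end{corollary}

We do not reach the conjectured bound $g(n)\ll_\eps n^\eps$. Part~(ii) gives
gaps of that size only outside a sparse exceptional set. For the primes
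themselves and small $\eps$, even this is, to our knowledge, open.

If an independent set meets each of $R$ disjoint intervals, then the integers
in these intervals must have at least $R$ distinct prime factors. A proof
of~(i) therefore has to establish this for every family of intervals, with no
exceptions left to chance.

\begin{definition}
An \emph{$(x,H)$-family} is a family of pairwise disjoint intervals of the form
$(y,y+H]\subseteq(x,2x]$. For any family $\cI$ of intervals, $\cP(\cI)$ is the
set of primes dividing at least one integer in at least one member of $\cI$.
\end{definition}

\begin{theorem}\label{thm:primes}
Let $0<\eps\le1/100$, and let $x$ be sufficiently large in terms of $\eps$.
Then every $(x,x^{2/7+\eps})$-family $\cI$ satisfies
\[
|\cP(\cI)|\ge x^{\eps/4}\,|\cI|.
\]
\end{theorem}

By Hall's theorem, the intervals of such a family can thus be assigned distinct
primes, each having a multiple in its own interval. This is an analogue for
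intervals of Grimm's conjecture~\cite{Grimm}.

For large families, Theorem~\ref{thm:primes} follows from mean square
estimates. The difficult range is $x^{2/7}<|\cI|<x^{3/7}$, where those
estimates leave open the possibility that almost none of the integers involved
has a prime factor above $x^{3/7}$. We exclude this by Chebyshev's method, used
for short intervals by Ramachandra~\cite{Ramachandra} and by Laishram and
Murty~\cite{LM}. In place of the usual upper bound sieve, we average
Chebyshev's identity over an additional divisor. The only input then needed is
the average behaviour of the divisors of the integers in $\cI$, which we obtain
by Ivi\'c's method~\cite{Ivic} for large values in the Dirichlet divisor
problem.

\section{An elementary reduction}\label{sec:reduction}

Identify a positive integer with the vector of exponents in its prime
factorization, so that multiplicative independence becomes linear independence
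over $\mathbb Q$. Rado's theorem~\cite{Rado1942,Rado1949} states that a family
of finite sets of vectors has linearly independent representatives, provided
that the union of any $k$ of the sets has rank at least $k$, for every finite
$k$. The family may be infinite and may contain repeated sets.

\begin{lemma}\label{lem:select}
Let $0<\eta<1$. For each sufficiently large $j$, let $\cF_j$ be a finite family
of intervals in $(2^j,2^{j+1}]$ such that
\begin{equation}\label{eq:surplus}
|\cP(\cJ)|\ge 2^{\eta j}|\cJ|\qquad\text{for all }\cJ\subseteq\cF_j.
\end{equation}
Then there is a multiplicatively independent set $A$ which meets every member
of $\cF_j$ for all sufficiently large $j$, and whose symmetric difference with
the primes has $O(x^{1-\eta/2})$ elements up to $x$.
\end{lemma}

\begin{proof}
Cut the sequence of primes into consecutive blocks, where the block starting at
$p$ contains $\lceil p^{\eta/2}\rceil$ primes. Let $j_0$ be large, so that in
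particular $\sum_{j\ge j_0}2^{-\eta j/4}<1$. We apply Rado's theorem to the
sets $I\cap\N$ with $I\in\cF_j$ and $j\ge j_0$, together with $|B|-1$ copies of
each block $B$.

Consider a finite subfamily, consisting of $s$ intervals and of copies of $b$
distinct blocks $B_1,\dots,B_b$. It has at most $s-b+\sum|B_i|$ members. Its
union has rank $\ell+\sum|B_i|$, where $\ell$ is the rank of the integers in
the $s$ intervals after the coordinates in $\bigcup B_i$ have been deleted. We
must show that $b+\ell\ge s$, and we may assume $s\ge1$.

For some $j\ge j_0$, at least $2^{-\eta j/4}s$ of the intervals belong to
$\cF_j$. Put $y:=2^j$. By \eqref{eq:surplus}, the integers in these intervals
have at least $y^{3\eta/4}s$ distinct prime factors, all at most $2y$. Each
block contains at most $3y^{\eta/2}$ of these primes. After the deletion of
coordinates, these integers are spanned by at most $\ell$ of them, and every
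remaining prime divides one of the spanning integers. Each of those has at most
$j+1\le3y^{\eta/2}$ prime factors. Hence
\[
y^{3\eta/4}s\le3y^{\eta/2}(b+\ell),
\]
which gives $b+\ell\ge s$ if $j_0$ is large enough.

Let $A$ be the resulting set of representatives. It omits at most one prime
from each block. At most $z^{1-\eta/2}+1$ blocks start in any interval
$(z,2z]$, so $A$ omits $O(x^{1-\eta/2})$ primes up to $x$. Independence gives
$|A\cap[1,x]|\le\pi(x)$, so the number of its non-prime elements up to $x$ is
no larger.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We write $e(z):=e^{2\pi iz}$, and $v\sim V$ means $V<v\le2V$. The divisor
function is $\tau$ and the von Mangoldt function is $\Lambda$. The notation
$X\lessapprox Y$ means that $X\ll_\kappa x^\kappa Y$ for every $\kappa>0$.
Implied constants may depend on fixed exponents such as $\eps$, but never on
the family of intervals.

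\subsection{Counting multiples}

Fix a smooth function $w\ge0$ with compact support in $(0,1)$ and $\int w=1$.
Given an $(x,H)$-family $\cI$ with $R\ge1$ members, put
\[
f(\xi):=\sum_{(y,y+H]\in\cI}w\Big(\frac{\xi-y}{H}\Big),\qquad
N(v):=\sum_{u\ge1}f(uv),\qquad
r(v):=N(v)-\frac{RH}{v}.
\]
Then $\int f=RH$, the support of $f$ has measure at most $RH$, and
$f^{(i)}\ll_iH^{-i}$. Comparing sums with integrals in each interval gives
\begin{equation}\label{eq:trivial}
r(v)\ll R.
\end{equation}
Note also that $N(v)=0$ whenever $v$ has a prime factor outside $\cP(\cI)$.

We call $D(t)=\sum_{v\sim V}b_vv^{-it}$ a \emph{normalized polynomial of length
$V$} if $\sum|b_v|^2\le1$.

\begin{lemma}\label{lem:mellin}
Fix $1/2\le\sigma<1$, and let $T:=x/H$ and $V\ge1$. There is a normalized
polynomial $D$ of length $V$ such that
\[
\sum_{v\sim V}r(v)^2\ll\frac RT\Big(\frac xV\Big)^{2\sigma}
\int_{-\infty}^{\infty}\frac{|\zeta(\sigma+it)D(t)|^2}{1+(t/T)^4}\,dt.
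\]
\end{lemma}

\begin{proof}
The Mellin transform $F(s):=\int f(\xi)\xi^{s-1}\,d\xi$ is entire and decays
rapidly in vertical strips. In the formula
$N(v)=\frac1{2\pi i}\int_{(2)}F(s)\zeta(s)v^{-s}\,ds$ we move the line of
integration to $\operatorname{Re}s=\sigma$. The pole at $s=1$ contributes
$RH/v$, so
\begin{equation}\label{eq:mellin}
r(v)=\frac1{2\pi}\int_{-\infty}^\infty
F(\sigma+it)\zeta(\sigma+it)v^{-\sigma-it}\,dt.
\end{equation}
Since $s(s+1)F(s)$ is the Mellin transform of $\xi^2f''(\xi)$, Plancherel's
theorem gives
\begin{equation}\label{eq:plancherel}
\int_{-\infty}^\infty|F(\sigma+it)|^2\big(1+(t/T)^4\big)\,dt
\ll RHx^{2\sigma-1}.
\end{equation}
Choose real numbers $c_v$, $v\sim V$, with $\sum c_v^2=1$ and
$(\sum c_vr(v))^2=\sum r(v)^2$, and let
$D(t):=\sum c_v(V/v)^\sigma v^{-it}$. Multiply \eqref{eq:mellin} by $c_v$, sum
over $v$, and apply the Cauchy--Schwarz inequality and \eqref{eq:plancherel}.
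\end{proof}

\subsection{A twisted second moment}

Let $D$ be a normalized polynomial of length $V\ge1$, let $T\ge2$, and put
$\mathcal L:=\log(2TV)$. We use the following classical results; see
\cite[Chapter~9]{IK} and \cite[Chapters~V and~VII]{Titchmarsh}. The mean value
theorem states that
\begin{equation}\label{eq:mvt}
\int_{-T}^T|D(t)|^2\,dt\ll T+V.
\end{equation}
Huxley's large values theorem~\cite{Huxley} states that a $1$-separated subset
of $[-T,T]$ on which $|D|\ge Y$ has size
\begin{equation}\label{eq:huxley}
\ll(VY^{-2}+TVY^{-6})\mathcal L^{O(1)}.
\end{equation}
Finally,
\begin{equation}\label{eq:zeta}
\max_{|t|\le T}|\zeta(\tfrac12+it)|\ll T^{1/6}\log T,\qquad
\int_{-T}^T|\zeta(\tfrac12+it)|^4\,dt\ll T(\log T)^4.
\end{equation}
They combine in a way familiar from work on primes in short intervals.

\begin{lemma}\label{lem:twisted}
With the above notation,
\[
\int_{-T}^T|\zeta(\tfrac12+it)D(t)|^2\,dt
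\ll(TV^{1/4}+VT^{1/3})\mathcal L^{O(1)}.
\]
\end{lemma}

\begin{proof}
We suppress powers of $\mathcal L$. The set where $|D|\le1$ contributes $O(T)$
by \eqref{eq:zeta}. As $|D|\le\sqrt{2V}$, it remains to treat the set where
$Y<|D|\le2Y$ for a single $Y\ge1$. Let $m$ be its measure. It contains a
$1$-separated set of at least $m/2$ points, so \eqref{eq:mvt} and
\eqref{eq:huxley} give
\[
mY^2\ll V+W,\qquad W:=T\min(1,VY^{-4}).
\]
If $W\le V$, the contribution is $O(VT^{1/3})$ by the first bound in
\eqref{eq:zeta}. Otherwise, the Cauchy--Schwarz inequality and the second bound
show that it is
\[
\ll Y^2(mT)^{1/2}\ll Y(WT)^{1/2}=T\min(Y,V^{1/2}/Y)\le TV^{1/4}.\qedhere
\]
\end{proof}

\subsection{Multiples of large integers}

For the rest of this section, $0<\eps\le1/100$ and $H:=x^{2/7+\eps}$.

\begin{lemma}\label{lem:variance}
If $x^{3/7}\le V\le2x$, then $\sum_{v\sim V}r(v)^2\lessapprox Rx^{4/7}$.
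Consequently, every set $S$ of integers in $(V,2V]$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{v\in S}|r(v)|\lessapprox(R|S|)^{1/2}x^{2/7}.
\end{equation}
\end{lemma}

\begin{proof}
First let $V\ge x^{4/7}$. Apply Lemma~\ref{lem:mellin} with $\sigma=1/2$, and
Lemma~\ref{lem:twisted} to the ranges $|t|\le2^iT$ for $i\ge0$. This gives
\[
\sum_{v\sim V}r(v)^2\lessapprox R\big(xV^{-3/4}+HT^{1/3}\big)\ll Rx^{4/7},
\]
because $HT^{1/3}=x^{11/21+2\eps/3}$.

Now let $x^{3/7}\le V\le x^{4/7}$. Here we use the large sieve. With
$\widehat f(\alpha):=\int f(\xi)e(-\alpha\xi)\,d\xi$, Poisson summation gives
$r(v)=v^{-1}\sum_{k\ne0}\widehat f(k/v)$. Fix $\kappa>0$. Since
$\widehat f(\alpha)\ll_iRH(H|\alpha|)^{-i}$ for every $i$, the terms with
$|k|>K:=x^\kappa V/H$ contribute $O(1/x)$ to $r(v)$. Moreover
$\sum_{1\le k\le K}\gcd(k,v)\le K\tau(v)$, so the Cauchy--Schwarz inequality
yields
\[
r(v)^2\lessapprox\frac K{V^2}\sum_{0<|k|\le K}
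\frac{|\widehat f(k/v)|^2}{\gcd(k,v)}+\frac1{x^2}.
\]
On summing over $v$, a given rational number $\alpha$ occurs as $k/v$ at most
once for each value of $\gcd(k,v)$, and so has total weight $O(\log x)$. The
distinct $\alpha$ are $\Delta$-separated, where $\Delta:=(2V)^{-2}$. Comparing
$|\widehat f(\alpha)|^2$ with the mean of $|\widehat f|^2$ on the interval of
length $\Delta$ around $\alpha$, and using Plancherel's theorem, we get
\[
\sum_\alpha|\widehat f(\alpha)|^2
\le\Delta^{-1}\|\widehat f\|_2^2+2\|\widehat f\|_2\|(\widehat f\,)'\|_2
\ll(V^2+x)RH.
\]
As $\kappa$ is arbitrary,
$\sum_{v\sim V}r(v)^2\lessapprox R(V+x/V)\ll Rx^{4/7}$. Finally,
\eqref{eq:sparse} follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Divisors in a union of intervals}

The next lemma follows the Hal\'asz--Montgomery argument of Ivi\'c~\cite{Ivic}.
Put $M:=x^{3/7-\eps}$.

\begin{lemma}\label{lem:halasz}
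Let $\cY\subseteq[x,2x]$ be an $H$-separated set of $R\ge x^{2/7}$ points, and
let $|c_m|\le\tau(m)$. Then
\[
\sum_{y\in\cY}\Big|\sum_{m\le M}\frac{c_m}{(mx)^{1/4}}\,e(2\sqrt{my})\Big|
\lessapprox Rx^{-3\eps/8}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the part $S(y)$ of the inner sum with $m\sim K$, where
$1/2\le K\le M$. Cut $[x,2x]$ into $O(x^{1/7})$ pieces of length at most
$x^{6/7}$, and let $\cY_0$ consist of the $R_0$ points of $\cY$ in one piece.
Remove the absolute values by inserting unimodular factors, and apply the
Cauchy--Schwarz inequality in $m$. This gives
\[
\Big(\sum_{y\in\cY_0}|S(y)|\Big)^2\lessapprox\Big(\frac Kx\Big)^{1/2}
\sum_{y,y'\in\cY_0}\Big|\sum_{m\sim K}
e\big(2\sqrt m(\sqrt y-\sqrt{y'})\big)\Big|.
\]
For $y\ne y'$ put $Z:=2\sqrt K|\sqrt y-\sqrt{y'}|\asymp|y-y'|\sqrt{K/x}$. The
sum over $m$ is $O(K/Z)$ if $Z\le K$, by the Kusmin--Landau inequality. It is
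$O(Z^{1/2})$ if $Z>K$, by van der Corput's second derivative test; see
\cite[Chapter~8]{IK}. For fixed $y$, the term $y'=y$ and the bounds $K/Z$
together contribute
\[
\ll K+\frac{\sqrt{Kx}}H\log x\lessapprox M.
\]
Also $Z^{1/2}\ll x^{3/7}(M/x)^{1/4}$. Therefore
\[
\Big(\sum_{y\in\cY_0}|S(y)|\Big)^2
\lessapprox R_0M\Big(\frac Mx\Big)^{1/2}+R_0^2x^{3/7}\Big(\frac Mx\Big)^{3/4}
=R_0x^{1/7-3\eps/2}+R_0^2x^{-3\eps/4}.
\]
Take square roots and sum over the pieces. As
$\sum R_0^{1/2}\ll x^{1/14}R^{1/2}$ and $R\ge x^{2/7}$, the total is
\[
\lessapprox R^{1/2}x^{1/7-3\eps/4}+Rx^{-3\eps/8}\ll Rx^{-3\eps/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:divisors}
Suppose that $R\ge x^{2/7}$. Then, uniformly for $1\le V\le x^{2/3}$,
\[
\sum_{v\le V}N(v)=RH\big(\log V+O(1)\big),\qquad
\sum_{v\le V}N(v)\log v=RH\big(\tfrac12(\log V)^2+O(\log x)\big).
\]
\end{lemma}

\begin{proof}
The second estimate follows from the first by partial summation, and the first
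follows from \eqref{eq:trivial} when $V\le H$. So let $V>H$. Fix a smooth
function $h\ge0$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}h(z-j)=1$ for
all $z$, so that $\int h=1$. Put
\[
\Sigma_j:=\sum_{u,v\ge1}f(uv)\,h\Big(\frac12\log\frac{xv}u-j\Big).
\]
If $x<uv\le2x$, then $\frac12\log(xv/u)$ is within $1$ of $\log v$. Hence
\[
\sum_{\log H+2\le j\le\log V-2}\Sigma_j
\le\sum_{H<v\le V}N(v)
\le\sum_{\log H-2\le j\le\log V+2}\Sigma_j,
\]
and it is enough to prove that
\begin{equation}\label{eq:sigma}
\Sigma_j=RH\big(1+O(x^{-\eps/3})\big)\qquad(x^{1/4}\le e^j\le x^{3/4}).
\end{equation}

We apply Poisson summation in both variables and substitute
$u=\sqrt\xi\,e^{-z}$, $v=\sqrt\xi\,e^z$, which has Jacobian $1$. With
$z_0:=j-\frac12\log x$ we obtain $\Sigma_j=\sum_{k,l\in\mathbb Z}I(k,l)$, where
\[
I(k,l):=\iint f(\xi)h(z-z_0)\,
e\big({-\sqrt\xi}\,(ke^{-z}+le^z)\big)\,dz\,d\xi.
\]
The main term is $I(0,0)=RH$.

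Call $(k,l)$ \emph{stationary} if $kl>0$ and $z_1:=\frac12\log(k/l)$ satisfies
$|z_1-z_0|\le2$. For any other pair $(k,l)\ne(0,0)$, the first $z$-derivative
of the phase has absolute value $\gg\Phi$ on the support of the integrand,
where
\[
\Phi:=\sqrt x\,\big(|k|e^{-z_0}+|l|e^{z_0}\big)\ge x^{1/4}(|k|+|l|).
\]
All its $z$-derivatives are $O(\Phi)$. Four integrations by parts give
$I(k,l)\ll RH\Phi^{-4}$, so these pairs contribute $O(RH/x)$.

Since $I(-k,-l)=\overline{I(k,l)}$, it remains to consider stationary pairs
with $k,l>0$. With $m:=kl$, the phase equals $-2\sqrt{m\xi}\cosh(z-z_1)$. Its
$i$-th derivative in $\xi$ has order of magnitude $x^{1-i}\sqrt{m/x}$.
Integration by parts in $\xi$ thus gives $I(k,l)\ll_BRH(H^2m/x)^{-B}$ for every
$B>0$. As $H^2M/x=x^\eps$, the pairs with $m>M$ also contribute $O(RH/x)$.

For $m\le M$ put $\lambda:=\sqrt{m\xi}$. The stationary phase formula gives,
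uniformly for $|z_1-z_0|\le2$,
\[
\int h(z-z_0)\,e\big({-2\lambda}\cosh(z-z_1)\big)\,dz
=\frac{h(z_1-z_0)}{\sqrt{2\lambda}}\,e\big({-2\lambda}-\tfrac18\big)
+O(\lambda^{-3/2}).
\]
The error terms contribute
$\ll RH\sum_{m\le M}\tau(m)(mx)^{-3/4}\ll RHx^{-1/2}$. Collecting the pairs
with the same product, we find numbers $0\le c_m\le\tau(m)$, independent of
$\xi$, such that
\[
\Sigma_j-RH\ll\int f(\xi)
\Big|\sum_{m\le M}\frac{c_m}{(mx)^{1/4}}\,e(2\sqrt{m\xi})\Big|\,d\xi
+RHx^{-1/2}.
\]
On each interval $(y,y+H]\in\cI$ write $\xi=y+Hs$. For fixed $s\in(0,1)$ these
$R$ points are $H$-separated, so Lemma~\ref{lem:halasz} shows that the integral
is $\lessapprox RHx^{-3\eps/8}$. This proves \eqref{eq:sigma}.
\end{proof}

\section{Proof of the bound on the number of prime factors}\label{sec:primes}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Let $H:=x^{2/7+\eps}$, $R:=|\cI|$ and $\cP:=\cP(\cI)$, and suppose for a
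contradiction that
\begin{equation}\label{eq:few}
|\cP|<Rx^{\eps/4}.
\end{equation}
Then $\cI$ is non-empty, so $\cP$ contains every prime up to $H$. Thus
$Rx^{\eps/4}>\pi(H)$, which forces $R\ge x^{2/7}$.

Suppose first that $R\ge x^{3/7-\eps/2}$, and put $V:=Rx^{\eps/2}$. Since
$R\le x/H$, we have $x^{3/7}\le V\le x$. By \eqref{eq:few}, the set $S$ of
primes $p\sim V$ outside $\cP$ has size $\gg V/\log x$. Each of them satisfies
$r(p)=-RH/p$, so \eqref{eq:sparse} gives
\[
\frac{RH}{\log x}\ll\sum_{p\in S}|r(p)|
\lessapprox(RV)^{1/2}x^{2/7}=RHx^{-3\eps/4}.
\]
This is false for large $x$. We may therefore assume that
\begin{equation}\label{eq:middle}
x^{2/7}\le R<x^{3/7-\eps/2}.
\end{equation}

Put $Y:=x^{3/7}$. We shall estimate in two ways the sum
\[
W:=\sum_{d\le\sqrt Y}\ \sum_{q\ge1}\Lambda(q)N(dq).
\]
By the identity $\sum_{q\mid u}\Lambda(q)=\log u$, the inner sum equals
\[
\sum_{u\ge1}f(du)\log u=N(d)\big(\log x-\log d+O(1)\big).
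\]
Lemma~\ref{lem:divisors} then gives
\begin{equation}\label{eq:lower}
W=\Big(\frac3{14}-\frac12\Big(\frac3{14}\Big)^2+o(1)\Big)RH(\log x)^2
=\Big(\frac{75}{392}+o(1)\Big)RH(\log x)^2.
\end{equation}

Next we show that the terms with $q>Y$ are negligible. Let $Y\le V\le2x$. A
prime power $q$ with $N(q)>0$ is a power of a prime in $\cP$, and each prime
has at most one power in $(V,2V]$. By \eqref{eq:sparse}, \eqref{eq:few} and
\eqref{eq:middle},
\[
\sum_{q\sim V}\Lambda(q)N(q)
\lessapprox\frac{RH|\cP|}{Y}+(R|\cP|)^{1/2}x^{2/7}\ll RHx^{-\eps/4}.
\]
The divisor bound gives $\sum_dN(dq)=\sum_uf(qu)\tau(u)\lessapprox N(q)$.
Summing over dyadic ranges, we see that the terms with $q>Y$ contribute $o(RH)$
to $W$.

The remaining terms add up to $\sum_{v\le Y^{3/2}}N(v)\beta(v)$, where
\[
\beta(v):=\sum_{\substack{dq=v\\ d\le\sqrt Y,\ q\le Y}}\Lambda(q).
\]
Clearly $\beta(v)\le\log v$. If $v>Y$, then every $q$ in this sum satisfies
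$q\ge v/\sqrt Y>\sqrt v$. Two coprime divisors of $v$ cannot both exceed
$\sqrt v$, so the prime powers that occur are all powers of one prime. They are
at most $Y$, and so $\beta(v)\le\log Y$. Using Lemma~\ref{lem:divisors} again,
we conclude that
\begin{align*}
W&\le\sum_{v\le Y}N(v)\log v+\log Y\sum_{Y<v\le Y^{3/2}}N(v)+o(RH)\\
&=\Big(\frac12+\frac12+o(1)\Big)RH(\log Y)^2
=\Big(\frac{72}{392}+o(1)\Big)RH(\log x)^2.
\end{align*}
This contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of the gap bounds}\label{sec:gaps}

For part~(ii) we need a version of Theorem~\ref{thm:primes} for much shorter
intervals, in which exceptions are allowed. The saving comes from a short
factor, as in the work of Matom\"aki and Radziwi\l\l~\cite{MR} on
multiplicative functions in almost all short intervals.

\begin{lemma}\label{lem:almost}
For every $0<\theta\le1/2$ there is $\eta>0$ with the following property. If
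$x$ is large, then from any $(x,x^\theta)$-family one can discard intervals of
total length at most $x^{1-\eta}$ so that every subfamily $\cJ$ of the
remaining intervals satisfies $|\cP(\cJ)|\ge x^\eta|\cJ|$.
\end{lemma}

\begin{proof}
Choose an integer $l>2/\theta$ and put $\gamma:=l/(2^l-2)<1/2$. Van der
Corput's bound \cite[Theorem~5.14]{Titchmarsh} states that
$\zeta(1-\gamma+it)\ll|t|^{\gamma/l}\log|t|$ for $|t|\ge2$. Hence
$|\zeta(1-\gamma+it)|^2\ll(1+|t|)^{\gamma\theta}$ for all real $t$. Put
\[
\eta:=\gamma\theta/4,\qquad H:=x^\theta,\qquad T:=x/H,\qquad V:=Tx^{2\eta}.
\]

We discard a subfamily $\cI$, possibly empty, which maximizes
$x^\eta|\cI|-|\cP(\cI)|$. For every subfamily $\cJ$ disjoint from $\cI$,
maximality gives
\[
x^\eta|\cJ|\le|\cP(\cI\cup\cJ)|-|\cP(\cI)|\le|\cP(\cJ)|.
\]
It remains to bound $R:=|\cI|$, and we may assume $R\ge1$. Comparison with the
empty family shows that $|\cP(\cI)|\le x^\eta R\le x^{-\eta}V$. So there are
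$\gg V/\log x$ primes $p\sim V$ with $r(p)=-RH/p$. Now
Lemma~\ref{lem:mellin} with $\sigma=1-\gamma$, together with \eqref{eq:mvt} on
the ranges $|t|\le2^iT$, gives
\[
\frac{R^2H^2}{V\log x}\ll\sum_{v\sim V}r(v)^2
\ll\frac RT\Big(\frac xV\Big)^{2-2\gamma}T^{\gamma\theta}V
=RH\Big(\frac xV\Big)^{1-2\gamma}T^{\gamma\theta}\le RH^{2-\gamma}.
\]
Here we used $x/V\le H$ and $T^\theta\le H$. It follows that
$RH\ll VH^{1-\gamma}\log x=x^{1-2\eta}\log x$, and so $RH\le x^{1-\eta}$ for
large $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1/100$. For each large $y=2^j$, fill $(y,2y]$ from
the left with as many consecutive \emph{long} intervals of length
$y^{2/7+\eps}$ as fit. Do the same with \emph{short} intervals of length
$y^{\eps/2}$. Discard short intervals according to Lemma~\ref{lem:almost} with
$\theta=\eps/2$, and let $\eta_0$ be the exponent given by that lemma. Let
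$\cF_j$ consist of all the long intervals and the remaining short ones.

In any subfamily of $\cF_j$, at least half of the intervals are of the same
kind. Theorem~\ref{thm:primes} and Lemma~\ref{lem:almost} therefore show that
\eqref{eq:surplus} holds for large $j$ with
$\eta:=\frac12\min(\eps/4,\eta_0)$. Let $A$ be the set provided by
Lemma~\ref{lem:select}, and put $\delta:=\eta/2$. Then $A$ is multiplicatively
independent and satisfies~(iii). It meets all but finitely many long intervals,
which gives~(i).

For~(ii), consider a gap $(a_k,a_{k+1})$ of length greater than $a_k^\eps$,
with $k$ large and $a_k\le x$. By~(i) we have $a_{k+1}\le2a_k$. Hence, apart
from a set of measure $O(a_k^{\eps/2})$, the gap is covered by short intervals
lying wholly inside it. These intervals miss $A$, so they were discarded. Thus
discarded intervals make up at least half of each such gap. The discarded
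intervals below $2x$ have total length $O(x^{1-\eta_0})$, and~(ii) follows.
\end{proof}

\end{document}
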